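\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\title{A Simple Deterministic 2.05-Approximation for Unit Disk Graph Coloring}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Deterministic 2.05-Approximation for Unit Disk Graph Coloring}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\ccsdesc[300]{Mathematics of computing~Graph coloring}
\keywords{unit disk graphs, graph coloring, approximation algorithms, multiplicative weights}
\hideLIPIcs

\newcommand{\chif}{\chi_f}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Da Fonseca and Dutta recently lowered the approximation ratio for coloring unit disk graphs from $3$ to $2.0483$.
Their randomized algorithm rounds a linear program, and its analysis combines a bounded-differences inequality, the constructive Lov\'asz Local Lemma, a Poisson coupling, and Harris' inequality.
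We obtain the same ratio by a deterministic polynomial-time algorithm, with a short self-contained proof that needs none of these tools.
The algorithm repeatedly gives a new color to a greedily chosen independent set, overwriting older colors, and finishes with first-fit.
Because of the overwriting, an explicit potential tracks the colors that block a vertex, and its change in a round has a linear upper bound.
Multiplicative weights keep these linear bounds small at all vertices.
Graphs of bounded degree are handled, as before, by dynamic programming.
\end{abstract}

\section{Introduction}

Let $P$ consist of $n$ points in the plane, not necessarily distinct.
The \emph{unit disk graph} $G$ on $P$ joins two points whenever their Euclidean distance is at most $1$.
A coloring of $G$ is \emph{proper} if every color class is an independent set, and the \emph{chromatic number} $\chi$ is the least number of colors in a proper coloring.
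The \emph{fractional chromatic number} $\chif \le \chi$ is the least total weight of a family of nonnegatively weighted independent sets that covers each vertex with weight at least $1$.
Computing $\chi$ is NP-hard for unit disk graphs~\cite{ClarkCJ90}, so one asks for proper colorings with at most $\rho\chi$ colors, with $\rho$ as small as possible.

\subparagraph*{The factors 3 and 2.05.}
\emph{First-fit} gives each vertex in turn the least positive integer that none of its neighbors holds.
Run from left to right, it achieves $\rho = 3$, since a class of an optimal coloring contains at most three earlier neighbors of any vertex~\cite{Peeters91,MaratheBHRR95}.
A decomposition into strips gives the same factor~\cite{GrafSW98}.

This factor stood until da Fonseca and Dutta~\cite[Theorem~1]{FonsecaD26} reached $\rho = 2.0483$ in expected polynomial time.
They compute a nearly optimal fractional coloring, sample about $1.35\chif$ color classes from it on shifted tilings, and complete the coloring by first-fit, which may reuse the sampled colors.
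They estimate the expected number of reusable colors by a Poisson coupling and Harris' inequality~\cite{Harris60}.
To pass from expectations to a guarantee at every vertex, they use McDiarmid's inequality~\cite{McDiarmid89} and the Moser--Tardos algorithm~\cite{MoserT10}.
We know of no other proof of a ratio below $3$.

\subparagraph*{Our results.}
We give an elementary proof of their theorem, which also removes the randomness.

\begin{theorem}\label{thm:main}
Given the points of a unit disk graph $G$, a proper coloring with at most $2.0483\,\chi(G)$ colors can be computed in deterministic polynomial time.
\end{theorem}

Their fractional bound~\cite[Theorem~2]{FonsecaD26} follows along the way, although our algorithm never computes a fractional coloring.

\begin{theorem}\label{thm:frac}
Given the points of a unit disk graph $G$, a proper coloring with at most $2.0483\,\chif(G) + O(1)$ colors can be computed in deterministic polynomial time.
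\end{theorem}

The proof rests on three short lemmas.
The first bounds the number of colors that block a vertex by $2.048222\lceil\chif\rceil + O(1)$ plus one linear error term per round (\cref{lem:obstacles}).
The second shows that a greedy choice of color classes keeps the sum of these terms small for every vertex (\cref{lem:deficits}).
The third colors graphs of bounded degree with $2\chi$ colors (\cref{lem:slabs}).
As in~\cite{FonsecaD26}, the constants in the running time, including its exponent, are far too large for practical use.

\subparagraph*{Technique and related work.}
We keep the overall plan of~\cite{FonsecaD26}: rounds on shifted tilings, first-fit with reuse of colors, and slabs for the bounded case.
The leading constant is theirs as well.
The plan descends from the Round-and-Approx method of Bansal, Caprara, and Sviridenko~\cite{BansalCS09}, which also has a deterministic version guided by a potential.

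Our main change is that a vertex keeps the \emph{last} color it receives instead of the first.
For independent samples this would only reverse the order of the rounds.
It matters when the classes are chosen one at a time, because each round now erodes color classes that are already known.
The benefit of recoloring a vertex is then an explicit price, and a two-line estimate on powers takes the place of the Poisson coupling and Harris' inequality.
Prices are linear, so averaging over an optimal coloring shows that a good class exists, and exhaustive search finds one in each tile.
This removes the linear program.
Finally, every tile keeps its own weights and has only $O(\chif)$ vertices, so the additive error is $O(\log\chif)$ rather than $O(\log n)$.
This removes the concentration bounds and the Local Lemma.

The general tools are classical.
Replacing samples from an unknown optimum by greedy steps is Young's oblivious rounding~\cite{Young95}, and our potential is in the spirit of Raghavan's pessimistic estimators~\cite{Raghavan88}.
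The weight update and its analysis are the standard ones~\cite{CesaBianchiMS07,AroraHK12}, and shifting is due to Hochbaum and Maass~\cite{HochbaumM85}.
The factor $2$ for bounded clique number is proved in~\cite[Section~4]{FonsecaD26}, and Biedl, Biniaz, and Lubiw~\cite{BiedlBL19} attribute it to Gr\"af~\cite[Proposition~4.8]{Graf95}.
Everything we use is proved below.

\subparagraph*{Organization.}
\Cref{sec:prelim} records basic facts on neighborhoods and tilings.
\Cref{sec:recoloring} presents the recoloring algorithm and proves \cref{thm:frac}.
\Cref{sec:absolute} treats bounded degree and proves \cref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $\prec$ order $P$ by $x$-coordinate, with ties broken in any fixed way.
We write $N(v)$ for the set of neighbors of $v$, which excludes $v$, and $N^-(v) = \{u \in N(v) : u \prec v\}$.
The bracket $[u \in I]$ is $1$ if $u \in I$ and $0$ otherwise, and $0^0 = 1$.
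The following facts are well known~\cite{MaratheBHRR95}.

\begin{lemma}[neighborhoods]\label{lem:geometry}
The points of $P$ in a square of side $1/2$ form a clique.
For every $v \in P$, an independent set has at most $3$ vertices in $N^-(v)$ and at most $5$ in $N(v)$.
\end{lemma}

\begin{proof}
A square of side $1/2$ and a closed $60^\circ$ sector of radius $1$ both have diameter at most $1$.
Three such sectors cover the closed half-disk that contains $N^-(v)$.
Among any six neighbors of $v$, two lie in a common such sector with apex $v$.
\end{proof}

The optimum enters the analysis only through the next lemma.

\begin{lemma}[averaging]\label{lem:average}
If $k \ge \chif$, there is a random independent set $J$ with $\Pr[v \in J] = 1/k$ for all $v \in P$.
Consequently, every clique has at most $k$ vertices, $|N^-(v)| \le 3k$, and $|N(v)| \le 5k$.
\end{lemma}

\begin{proof}
Let $y_I$ be the weights of an optimal fractional coloring.
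Pick $I$ with probability $y_I/k$, and the empty set with the remaining probability.
Each vertex $v$ is picked with some probability $\pi_v \ge 1/k$; if it is picked, keep it with probability $1/(k\pi_v)$.
The resulting set $J$ satisfies $|A| = k\,\Exp|A \cap J|$ for every $A \subseteq P$, so the three bounds follow from \cref{lem:geometry}.
\end{proof}

\subparagraph*{Tilings.}
Fix an integer $D \ge 10$.
For $i \in \{0, \dots, D-1\}$, delete from the plane all points $(x,y)$ for which $\lfloor x/3 \rfloor$ or $\lfloor y/3 \rfloor$ is congruent to $i$ modulo $D$.
What remains is a family $\cT_i$ of half-open squares of side $3D - 3$, called \emph{tiles}.
For a tile $T$, let $P_T = P \cap T$ and $N_T = \bigcup_{v \in P_T} N(v)$.

\begin{lemma}[tiles]\label{lem:tiles}
The tilings have the following properties.
\begin{enumerate}[(i)]
\item Each point lies in a tile of $\cT_i$ for all but at most two values of $i$.
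\item For distinct $T, T' \in \cT_i$, the sets $N_T$ and $N_{T'}$ are disjoint and no edge joins them.
\item For every tile $T$, the set $P_T \cup N_T$ is covered by $36D^2$ cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each coordinate rules out one value of $i$.
(ii) A point of $T$ and a point of $T'$ differ by more than $3$ in some coordinate, so their neighbors differ by more than $1$ in it.
(iii) The set lies in a square of side $3D$, which splits into $36D^2$ squares of side $1/2$.
\end{proof}

\subparagraph*{Model of computation.}
As in~\cite{FonsecaD26}, we work in the real RAM and need no floor operation.
Components can be colored separately, and after a translation a component lies in $[0,n]^2$, where integer parts can be found by comparisons.

\section{Asymptotic Approximation via Recoloring}\label{sec:recoloring}

The goal of this section is \cref{lem:general}, which implies \cref{thm:frac}.
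We state the algorithm in \cref{sec:algorithm} and bound its number of colors in \cref{sec:analysis}.

The following picture motivates the definitions and is not used in the proofs.
Suppose that each vertex will later be recolored with probability $q$, independently of the others.
A color now held by $s$ neighbors of $v$ then survives in $N(v)$ with probability $1 - q^s$.
Recoloring one of them immediately lowers this probability by $(1-q)q^{s-1}$, and this is the price that $v$ will offer for it.

\subsection{Algorithm}\label{sec:algorithm}

The algorithm takes an integer $k \in \{1, \dots, n\}$, a guess for $\lceil \chif \rceil$.
Let $m \ge 0$ be the largest integer with $(1 - 1/k)^m \ge 0.26$, and let $q_t = 1 - (1 - 1/k)^{m-t}$ for $0 \le t \le m$.
The maximality of $m$ and the inequality $e^{-2} < 0.26$ give
\begin{equation}\label{eq:q}
  m \le 2k, \qquad 0.74 - \frac1k \le q_0 \le 0.74, \qquad q_{t-1} = q_t + \frac{1 - q_t}{k}, \qquad q_m = 0 .
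\end{equation}

\subparagraph*{Rounds.}
All vertices start uncolored.
Round $t = 1, \dots, m$ chooses an independent set $I_t$, as described below, and gives color $t$ to all its vertices, \emph{including those that already have a color}.
After round $m$, first-fit extends the coloring to the uncolored vertices in the order $\prec$; it may use the colors $1, \dots, m$ again.

\subparagraph*{Obstacles and prices.}
After round $t \ge 0$, each vertex $v$ has a family $\cO_t(v)$ of \emph{obstacles}:
\begin{itemize}
\item for each color present in $N(v)$, the set of neighbors of $v$ with that color;
\item for each uncolored vertex $u \in N^-(v)$, the singleton $\{u\}$.
\end{itemize}
These are disjoint independent subsets of $N(v)$, so each has at most $5$ vertices.
In round $t$, the vertex $v$ puts the \emph{price} $p_{t,v}(u) = (1 - q_t)\,q_t^{|S|-1}$ on each vertex $u$ of each $S \in \cO_{t-1}(v)$, and the price $0$ on its other neighbors.
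The \emph{deficit} of a set $I$ for $v$ is
\[
  \Delta_{t,v}(I) = \sum_{u \in N(v)} p_{t,v}(u) \Bigl(\frac1k - [u \in I]\Bigr),
\]
the amount by which $I$ falls short of collecting a $1/k$ fraction of these prices.

\subparagraph*{Color classes.}
Each vertex $v$ has weights $w_{v,0}, \dots, w_{v,D-1}$, all initially $1$.
Round $t$ uses the tiling $\cT_i$ with $i = t \bmod D$.
For every $T \in \cT_i$ with $P_T \ne \emptyset$, it does the following.
\begin{enumerate}
\item Find, by exhaustive search, an independent set $I_T \subseteq N_T$ minimizing $\sum_{v \in P_T} w_{v,i}\,\Delta_{t,v}(I_T)$.
\item For each $v \in P_T$, multiply $w_{v,i}$ by $1 + \Delta_{t,v}(I_T)/D$.
\end{enumerate}
The set $I_t$ is the union of the sets $I_T$, and it is independent by \cref{lem:tiles}(ii).

\begin{lemma}\label{lem:proper}
For fixed $D$ and every $k \le n$, the algorithm runs in polynomial time and returns a proper coloring with at most $\max\{m,\ 1 + \max_v |\cO_m(v)|\}$ colors.
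\end{lemma}

\begin{proof}
After the rounds, the vertices of color $t$ form a subset of $I_t$, and first-fit creates no conflict.
When first-fit reaches $v$, every colored neighbor of $v$ lies in an obstacle of $\cO_m(v)$, and every obstacle carries a single color.
So $v$ receives a color at most $1 + |\cO_m(v)|$.

There are at most $2n$ rounds, each with at most $n$ non-empty tiles.
By \cref{lem:tiles}(iii), each search has at most $(n+1)^{36D^2}$ candidates.
Deficits are rationals of absolute value at most $n$ whose denominators divide $k^{5m+1}$, and each weight is a product of at most $m$ factors, so all these numbers have polynomial bit length.
\end{proof}

\subsection{Analysis}\label{sec:analysis}

We first bound the number of obstacles of a vertex in terms of its total deficit, and then bound the total deficit.
Let $f(x) = 1 + x + x^2 + x^3 + x^4$ and
\[
  \kappa = 0.78 + \int_0^{0.74} f(x)\,dx = 0.78 + \sum_{j=1}^5 \frac{0.74^j}{j} = 2.0482212\ldots
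\]

\begin{lemma}[obstacles]\label{lem:obstacles}
If $k \ge \chif$, then $|\cO_m(v)| \le \kappa k + 23 + \sum_{t=1}^m \Delta_{t,v}(I_t)$ for every $v \in P$.
\end{lemma}

\begin{proof}
Consider the potential
\[
  \Psi_t = \sum_{S \in \cO_t(v)} \bigl(1 - q_t^{|S|}\bigr).
\]
By \eqref{eq:q} and \cref{lem:average}, we have $\Psi_0 = (1 - q_0)\,|N^-(v)| \le 0.78k + 3$ and $\Psi_m = |\cO_m(v)|$.

Fix a round $t$ and write $q = q_t$ and $\delta = (1-q)/k$, so that $q_{t-1} = q + \delta$.
The round shrinks each obstacle $S$ to $S \setminus I_t$ and creates the obstacle $I_t \cap N(v)$, of size at most $5$.
Some of these sets may be empty, but an empty set contributes $1 - q^0 = 0$.
Therefore
\[
  \Psi_t - \Psi_{t-1} \;\le\; 1 - q^5 + \sum_{S \in \cO_{t-1}(v)} \Bigl((q + \delta)^{|S|} - q^{|S \setminus I_t|}\Bigr).
\]
Let $S \in \cO_{t-1}(v)$ have $s \le 5$ vertices, each of price $p = (1-q)q^{s-1}$.
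The second derivative of $x^s$ is at most $4s$ on $[0,1]$, so Taylor's theorem and a telescoping sum give, respectively,
\begin{align*}
  (q + \delta)^s - q^s &\;\le\; s q^{s-1}\delta + 2s\delta^2 \;\le\; \frac{ps}{k} + \frac{2s}{k^2}, \\
  q^{|S \setminus I_t|} - q^s &\;=\; \sum_{j=1}^{|S \cap I_t|} (1-q)\,q^{s-j} \;\ge\; p\,|S \cap I_t| .
\end{align*}
Subtract the second line from the first and sum over the obstacles, whose sizes add up to at most $|N(v)| \le 5k$.
This yields
\begin{equation}\label{eq:step}
  \Psi_t - \Psi_{t-1} \;\le\; 1 - q_t^5 + \frac{10}{k} + \Delta_{t,v}(I_t).
\end{equation}
Since $f$ is increasing on $[0,1]$,
\[
  1 - q_t^5 = (1 - q_t) f(q_t) = k\,(q_{t-1} - q_t) f(q_t) \le k \int_{q_t}^{q_{t-1}} f(x)\,dx .
\]
Summing \eqref{eq:step} over the $m \le 2k$ rounds, we obtain
\[
  \Psi_m \;\le\; 0.78k + 3 + k\int_0^{0.74} f(x)\,dx + 20 + \sum_{t=1}^m \Delta_{t,v}(I_t),
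\]
which is the stated bound.
\end{proof}

\begin{lemma}[deficits]\label{lem:deficits}
If $k \ge \chif$, then $\sum_{t=1}^m \Delta_{t,v}(I_t) \le 70k/D + D^2 \ln(36D^2k) + 10$ for every $v \in P$.
\end{lemma}

\begin{proof}
Prices lie in $[0,1]$, so by \cref{lem:geometry,lem:average} the deficit of an independent set is a difference of two numbers in $[0,5]$.
As $D \ge 10$, every update factor is at least $1/2$, and all weights stay positive.

Fix a tile $T \in \cT_i$ with $P_T \ne \emptyset$ and a round $t \equiv i \pmod D$.
For the random set $J$ of \cref{lem:average}, the set $J \cap N_T$ is always a candidate for $I_T$, and $\Exp\,\Delta_{t,v}(J \cap N_T) = 0$ for all $v \in P_T$.
Hence the best candidate satisfies $\sum_{v \in P_T} w_{v,i}\,\Delta_{t,v}(I_T) \le 0$, which means that the update does not increase $\sum_{v \in P_T} w_{v,i}$.
This sum starts at $|P_T|$, which is at most $36D^2k$ by \cref{lem:tiles}(iii) and \cref{lem:average}.

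Now fix $v \in P$ and abbreviate $\Delta_t = \Delta_{t,v}(I_t)$.
Suppose that $v$ lies in a tile $T \in \cT_i$.
In each round $t \equiv i$ we have $I_t \cap N(v) = I_T \cap N(v)$ by \cref{lem:tiles}(ii), so the final value of $w_{v,i}$ is
\[
  \prod_{t \equiv i} \Bigl(1 + \frac{\Delta_t}{D}\Bigr) \;\le\; 36D^2k .
\]
Taking logarithms, and using $\Delta_t^2 \le 25$ and $\ln(1+z) \ge z - z^2$ for $z \ge -1/2$, we get
\[
  \sum_{t \equiv i} \Bigl(\Delta_t - \frac{25}{D}\Bigr) \;\le\; D \ln(36D^2k).
\]
Thus the rounds in which $v$ lies in a tile have total deficit at most $25m/D + D^2\ln(36D^2k)$.
By \cref{lem:tiles}(i) there are at most $2(m/D + 1)$ other rounds, each with deficit at most $5$.
The lemma follows because $35m/D \le 70k/D$.
\end{proof}

\begin{lemma}\label{lem:general}
Let $K = 10^{19}$.
Every unit disk graph can be properly colored with at most $2.0483 \max\{\lceil \chif \rceil, K\}$ colors in deterministic polynomial time.
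\end{lemma}

\begin{proof}
Set $D = 10^6$, run the algorithm for $k = 1, \dots, n$, and keep the best coloring.
We have $m \le 2k$ and $\kappa + 70/D < 2.048292$.
So by \cref{lem:proper,lem:obstacles,lem:deficits}, the run with $k = \lceil \chif \rceil$ uses at most
\[
  h(k) = 2.048292\,k + 10^{12} \ln(36 \cdot 10^{12}\,k) + 34
\]
colors.
For $k \ge 1$, the function $h(k)$ increases and $h(k)/k$ decreases.
Since $\ln(36 \cdot 10^{31}) < 76$, we have $h(K) < 2.0483\,K$, and hence $h(k) \le 2.0483 \max\{k, K\}$.
\end{proof}

As $\max\{\lceil \chif \rceil, K\} \le \chif + K$, this proves \cref{thm:frac}.

\section{A 2.05-Approximation Algorithm}\label{sec:absolute}

\Cref{lem:general} already gives the ratio $2.0483$ when $\chi \ge K$.
The remaining graphs have bounded degree, and for them we include the known slab argument~\cite{FonsecaD26}.

\begin{lemma}[slabs]\label{lem:slabs}
For every fixed integer $C$, a unit disk graph with all degrees less than $C$ can be properly colored with at most $2\chi$ colors in deterministic polynomial time.
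\end{lemma}

\begin{proof}
Cut the plane into the slabs $i \le x < i+1$, for integers $i$.
No edge joins two different slabs of the same parity.
It therefore suffices to color each slab optimally, with one palette for the even slabs and a disjoint one for the odd slabs.

Within a slab, let $U_j$ be the set of points with $j \le y < j+1$.
It is a union of four cliques by \cref{lem:geometry}, so $|U_j| \le 4C$.
Each edge of the slab lies within some $U_j \cup U_{j+1}$.
For each $k \le C$ and for increasing $j$, compute the list of $k$-colorings of $U_j$ that extend to a proper $k$-coloring of $\bigcup_{j' \le j} U_{j'}$.
Each list has at most $C^{4C}$ entries and is obtained from the preceding list in constant time.
First-fit shows that the slab is $C$-colorable, so the last list is non-empty for some $k$.
Tracing back through the lists for the least such $k$ gives an optimal coloring.
\end{proof}

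\begin{proof}[Proof of \cref{thm:main}]
If all degrees are less than $5K$, apply \cref{lem:slabs} to get at most $2\chi$ colors.
Otherwise some vertex $v$ satisfies $5K \le |N(v)| \le 5\chi$, by \cref{lem:average} with $k = \chi$.
Then $\max\{\lceil \chif \rceil, K\} \le \chi$, and \cref{lem:general} gives at most $2.0483\,\chi$ colors.
\end{proof}

\end{document}
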